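# SUSY Dark Matter: A Floor for Direct Searches from Collider Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reach of direct dark matter searches is usually compared with that of colliders by sampling supergravity parameters. I derive instead a closed lower bound on the Higgs-exchange neutralino–nucleon cross section, expressed through the masses of the neutralino, the lighter stop and the right-handed up squark. It holds at leading order for any neutralino composition, with independent gaugino masses and trilinear couplings. It extends to arbitrary CP violating phases when the neutralino is not too light relative to the squark. For squarks at least 1.9 times heavier than the neutralino it is asymptotically attained. Combined with LZ data it limits the squark mass without reference to production or decay modes.

## 1 Introduction

If R-parity is conserved and the lightest neutralino is the lightest superpartner (LSP), supersymmetry can be sought both at colliders and in nuclear recoils caused by halo neutralinos. Brhlik [1] compared the two methods in the minimal supergravity (mSUGRA) model and found them complementary, with direct detection gaining at large $\tan\beta$. The comparison was made for $A_0=0$ and three values of $\tan\beta$. Other values of $A_0$, non-universal soft terms and CP violating phases were noted as effects that could change it.

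Later work enlarged the numerical exploration. Lower limits on the cross section were extracted from scans [2], and the absence of tachyons at high scales was used as a constraint [3]. Recent studies include LZ data in mSUGRA [4] and with non-universal gaugino masses [5]. On the analytic side, the blind spots of the amplitude are known [6,7], and Martin [8] has turned the LZ limit into bounds on the gaugino masses accompanying a higgsino LSP. These analytic results take the higgsino mass parameter $\mu$ as an input. I am not aware of an earlier proof that the masses of colored superpartners guarantee a minimum scattering rate.

I consider the MSSM with soft terms given at $\Lambda=2\times10^{16}$ GeV, subject to three conditions.

1. The sfermion soft masses at $\Lambda$ are generation independent, and the hypercharge trace ${\rm Tr}(Ym^2)$ vanishes.
2. At $\Lambda$, $m_{H_u}^2=m_{H_d}^2\equiv m_{H0}^2\ge0$.
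3. The sums $m_{Q_3}^2+m_{D_3}^2$ and $m_{L_3}^2+m_{E_3}^2$ are non-negative at all scales between $\Lambda$ and the superpartner masses.

The first two hold in mSUGRA, and the third holds if sbottoms and staus are never tachyonic. The gaugino masses $M_{1,2,3}$ and trilinear couplings $A_{t,b,\tau}$ are arbitrary complex numbers, and $\mu$ has an arbitrary phase. I take $\tan\beta\ge2$.

"Leading order" will mean one-loop renormalization group (RG) equations with third generation Yukawa couplings, tree-level masses and minimization conditions, and tree-level Higgs exchange in the decoupling limit. Neutralino mixing is treated exactly.

Let $m$ be the LSP mass, and define

$$
W=\tfrac32\left(m_{\tilde u_R}^2-m_{\tilde t_1}^2+m_t^2\right),\qquad
B=\frac{W}{1-\cot^2\beta}-m_{H0}^2-(1+k_1+k_2)m^2+\tfrac32m_Z^2,\qquad
\bar\mu=\sqrt{m^2+B},
\tag{1}
$$

where $k_1\simeq0.18$ and $k_2\simeq0.59$ are RG coefficients. Write the spin-independent cross section as $\sigma=\sigma_0({\cal A}\cdot{\rm TeV})^2$, with $\sigma_0\simeq1.2\times10^{-46}\,{\rm cm}^2$. I will show that $B>0$ and

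$$
{\cal A}\ge\frac{m+\min(\kappa\bar\mu,\,m)}{B}\qquad\text{if } M_1,M_2,\mu>0\text{ and } m>m_Z,
\tag{2}
$$

$$
{\cal A}\ge\frac{m-\kappa\bar\mu}{B}\qquad\text{for all phases, if } m>\kappa\bar\mu .
\tag{3}
$$

The positive number $\kappa$ is defined in Eqn. (10) and is below 0.28 in the applications. Both bounds decrease with $B$. They therefore remain valid after setting $m_{H0}=0$ or $m_{\tilde t_1}=m$ in Eqn. (1).

## 2 Scalar scattering of neutralinos

With real Higgs expectation values and the conventions of [9], the neutralino mass matrix is

$$
M=\begin{pmatrix}
M_1&0&e_1m_Zc_\beta&-e_1m_Zs_\beta\\
0&M_2&e_2m_Zc_\beta&-e_2m_Zs_\beta\\
e_1m_Zc_\beta&e_2m_Zc_\beta&0&-\mu\\
-e_1m_Zs_\beta&-e_2m_Zs_\beta&-\mu&0
\end{pmatrix},\qquad (e_1,e_2)=(-s_W,c_W).
$$

The LSP is a unit vector $n$ with $Mn=mn^*$, where $m>0$ is the smallest singular value of $M$. I abbreviate

$$
z=e_1n_1+e_2n_2,\quad \eta=c_\beta n_3-s_\beta n_4,\quad s=\sin2\beta,\quad D=|\mu|^2-m^2,\quad D_a=|M_a|^2-m^2\ \ (a=1,2).
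$$

Every unit vector $u$ obeys $|Mu|\ge m$. Taking $u$ to be a pure gaugino gives $D_a\ge-e_a^2m_Z^2$. Taking $u=(0,0,s_\beta,c_\beta)$ gives $m\le|\mu|$. Equality would make this $u$ an eigenvector of $M^\dagger M$, which is impossible because the bino component of $M^\dagger Mu$ is $-e_1m_Z\mu\cos2\beta\neq0$. Thus

$$
D>0,\qquad D_a\ge-e_a^2m_Z^2 .
\tag{4}
$$

The gaugino rows of $Mn=mn^*$ read

$$
M_an_a-mn_a^*=-m_Ze_a\eta ,
\tag{5}
$$

and the higgsino rows are solved by

$$
Dn_3=-m_Z(s_\beta\mu^*z+mc_\beta z^*),\quad
Dn_4=m_Z(c_\beta\mu^*z+ms_\beta z^*),\quad
D\eta=-m_Z(mz^*+s\mu^*z).
\tag{6}
$$

It follows that

$$
E\equiv-m_Z{\rm Re}(z\eta)=\frac{m_Z^2}{D}\left[m|z|^2+s\,{\rm Re}(\mu^*z^2)\right],\qquad
|n_3|^2+|n_4|^2=\frac{m_Z^2|z|^2+2mE}{D}.
\tag{7}
$$

In the decoupling limit the light Higgs $h$ shifts $v=246$ GeV at fixed $\beta$, and the heavy Higgs $H$ shifts $\beta$ at fixed $v$. Their scalar couplings to the LSP follow from $\delta m={\rm Re}(n^T\delta M\,n)$:

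$$
v\,\partial_vm=-2E,\qquad \partial_\beta m=-\frac{2m_Z^2\cos2\beta}{D}\,{\rm Re}(\mu^*z^2).
\tag{8}
$$

For a nucleon, $v\,\partial_vm_N=m_NF$ and $\partial_\beta m_N=m_N(F_u\cot\beta-F_d\tan\beta)$. Here $F_u$ and $F_d$ are the mass fractions of all up-type and all down-type quarks, and $F=F_u+F_d$. The matrix elements of [10], with heavy quarks included at lowest order, give $F\simeq0.28$–$0.29$ and $0.46\le F_d/F\le0.5$ for both nucleons.

The coefficient of $\bar\chi\chi\bar NN$ is

$$
f_N=\frac{1}{2v^2}\left[\frac{(v\partial_vm)(v\partial_vm_N)}{m_h^2}+\frac{\partial_\beta m\,\partial_\beta m_N}{m_H^2}\right]
=-\frac{m_NFs_W^2m_Z^2}{v^2m_h^2}\,{\cal A},
\tag{9}
$$

with

$$
{\cal A}=\frac{m|z|^2+\kappa\,{\rm Re}(\mu^*z^2)}{s_W^2D},\qquad
\kappa=s+\frac{m_h^2}{m_H^2}\,|\cos2\beta|\,\frac{F_d\tan\beta-F_u\cot\beta}{F}\ \ge s .
\tag{10}
$$

For a nearly pure bino this reduces to the known form ${\cal A}=(m+\kappa\mu)/D$ [6,7]. The cross section is $\sigma=4m_r^2f_N^2/\pi$, with $m_r\simeq m_N$ the reduced mass. The values $F=0.28$, $m_h=125$ GeV and $s_W^2=0.231$ give the $\sigma_0$ quoted above.

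I now bound ${\cal A}$ for $M_1,M_2,\mu>0$ and $m>m_Z$. In this case $M$ is real and symmetric. It cannot have the eigenvalue $-m$, because eliminating the eigenvector would give

$$
1=m_Z^2\,\frac{s\mu-m}{D}\sum_a\frac{e_a^2}{M_a+m}<\frac{m_Z^2}{(\mu+m)m}<1 .
$$

Hence $n$ is real, with eigenvalue $+m$.

The gaugino–higgsino block of $M$ has norm $m_Z$, and without it the eigenvalues are $M_1,M_2,\pm\mu$. By Weyl's inequality three eigenvalues of $M$ exceed $-m_Z$. No eigenvalue lies in $(-m,m)$, so $M-m$ has at most one negative eigenvalue.

The number of negative eigenvalues of a symmetric matrix is the sum of those of an invertible diagonal block and of its Schur complement. The higgsino block of $M-m$ already has one. Its complement,

$$
{\rm diag}(M_1-m,M_2-m)-\frac{m_Z^2\nu}{D}\,ee^T,\qquad \nu=m+s\mu,
$$

is therefore positive semidefinite. In particular $M_a-m\ge s_W^2m_Z^2\nu/D>0$.

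Eqn. (5) gives $E=\sum_a(M_a-m)n_a^2$, so

$$
n_1^2+n_2^2\le \frac{ED}{s_W^2m_Z^2\nu}.
$$

Eqns. (5) and (6) also give $D=m_Z^2\nu G$, where $G=\sum_ae_a^2/(M_a-m)$. By Eqn. (7),

$$
n_3^2+n_4^2=\frac E\nu+\frac{2mE}{m_Z^2\nu G}.
$$

The two norms add to one, and ${\cal A}=E(m+\kappa\mu)/(s_W^2m_Z^2\nu)$. Consequently

$$
{\cal A}\ge\frac{m+\kappa\mu}{D+2s_W^2m/G+s_W^2m_Z^2},\qquad
G\ge2m\Gamma,\qquad \Gamma\equiv\sum_a\frac{e_a^2}{D_a}.
\tag{11}
$$

A small amplitude thus requires either a heavy higgsino or two heavy gauginos. The next section shows that one squark mass limits both possibilities.

## 3 Collider masses

### 3.1 Squarks and stops

Define, at a running scale $Q$,

$$
I_t=\frac{1}{8\pi^2}\int_Q^\Lambda\frac{dQ'}{Q'}\,|y_t|^2\left(m_{Q_3}^2+m_{U_3}^2+m_{H_u}^2+|A_t|^2\right).
$$

Define $I_b$ and $I_\tau$ in the same way, with the fields $(Q_3,D_3,H_d)$ and $(L_3,E_3,H_d)$. The hypercharge trace stays zero under one-loop evolution. The RG equations [9] integrate to

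$$
m_{U_3}^2=m_{U_1}^2-2I_t,\qquad
m_{H_u}^2=m_{H0}^2+K-3I_t,\qquad
m_{H_d}^2=m_{H0}^2+K-J,
\tag{12}
$$

where $J=3I_b+I_\tau$ and

$$
K=k_1|M_1|^2+k_2|M_2|^2,\qquad k_1=\frac{r_1^2-1}{22},\qquad k_2=\frac32(r_2^2-1),\qquad r_a=\frac{\alpha_a(\Lambda)}{\alpha_a(Q)} .
$$

Eliminating Yukawa integrals between such equations is the method of the sparticle sum rules and RG invariants of [11].

At $Q=2$ TeV the inverse gauge couplings are approximately $(57.0,\,31.1,\,11.9)$. Then $(r_1,r_2,r_3)=(2.23,\,1.18,\,0.454)$, which gives $k_1=0.18$ and $k_2=0.59$. The proofs of Eqns. (2) and (3) use only two properties of these numbers:

$$
k_1s_W^2+k_2c_W^2<2,\qquad \left(s_W\sqrt{k_1}+c_W\sqrt{k_2}\right)^2\ge2s_W^2 .
\tag{13}
$$

Numerically they read $0.50<2$ and $0.77\ge0.46$.

The integral $J$ is never negative. It vanishes at $\Lambda$. On any interval where $J<0$, Eqn. (12) gives $m_{H_d}^2>0$. Condition 3 then makes the integrands of $I_b$ and $I_\tau$ non-negative, so $J$ cannot decrease there as $Q$ is lowered. It therefore cannot pass from zero to a negative value.

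The integral $I_t$ is bounded by physical masses. The lighter stop mass squared cannot exceed the right-right entry of the stop mass matrix:

$$
m_{\tilde t_1}^2\le m_{U_3}^2+m_t^2+\Delta_R .
$$

The same $D$-term $\Delta_R$ appears in $m_{\tilde u_R}^2=m_{U_1}^2+\Delta_R$. Hence $3I_t\le W$, whatever the trilinear couplings are.

The minimization condition for the Higgs potential is

$$
|\mu|^2+\tfrac12m_Z^2=\frac{m_{H_d}^2-m_{H_u}^2\tan^2\beta}{\tan^2\beta-1}
=\frac{3I_t\tan^2\beta-J}{\tan^2\beta-1}-m_{H0}^2-K .
$$

With $J\ge0$ and $3I_t\le W$ it becomes

$$
|\mu|^2+k_1|M_1|^2+k_2|M_2|^2\le\frac{W}{1-\cot^2\beta}-m_{H0}^2-\tfrac12m_Z^2 .
\tag{14}
$$

The squark–stop splitting thus confines all three electroweakino masses to one ellipsoid. An equivalent form is

$$
D+k_1D_1+k_2D_2+2m_Z^2\le B .
\tag{15}
$$

Together with Eqns. (4) and (13), this shows that $0<D\le B$, so $|\mu|\le\bar\mu$.

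If both $D_a$ are positive, the Cauchy–Schwarz inequality gives

$$
\Gamma\,(k_1D_1+k_2D_2)\ge\left(s_W\sqrt{k_1}+c_W\sqrt{k_2}\right)^2\ge2s_W^2 .
$$

In that case

$$
D+\frac{2s_W^2}{\Gamma}+2m_Z^2\le B .
\tag{16}
$$

### 3.2 Heavy Higgs bosons and large $\tan\beta$

The tree-level Higgs masses satisfy

$$
m_H^2\le m_A^2+m_Z^2=\frac{3I_t-J}{|\cos2\beta|}\le\frac{W}{|\cos2\beta|}.
$$

For $\tan\beta\ge10$ one has $s\ge1.98/\tan\beta$, $\cos^22\beta\ge0.96$ and $(F_d\tan\beta-F_u\cot\beta)/F\ge0.45\tan\beta$. The inequality of arithmetic and geometric means then gives

$$
\kappa\ge\frac{1.98}{\tan\beta}+0.43\,\frac{m_h^2}{W}\tan\beta\ \ge\ 1.8\,\frac{m_h}{\sqrt W}.
\tag{17}
$$

The second term produces the growth with $\tan\beta$ seen in [1]. No intermediate value of $\tan\beta$ makes both terms small.

An upper limit on $\kappa$ comes from $H/A\to\tau\tau$ searches. In its benchmark scenario ATLAS excludes $\tan\beta>8$ at $m_A=1$ TeV and $\tan\beta>21$ at $m_A=1.5$ TeV [12]. For the numerical bounds with phases I accordingly assume $m_H\ge1$ TeV for $10\le\tan\beta\le21$, and $m_H\ge1.5$ TeV for $21\le\tan\beta\le60$.

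Eqn. (10) gives $\kappa\le s+m_h^2\tan\beta/(2m_H^2)$. This expression is convex in $\tan\beta$ on both intervals, and evaluating it at their ends gives

$$
\kappa\le0.28 .
\tag{18}
$$

## 4 Comparison of the floor with collider reaches

For positive $M_1,M_2,\mu$, Eqn. (16) bounds the denominator in Eqn. (11) by

$$
D+\frac{s_W^2}{\Gamma}+m_Z^2\le\frac{B+D}{2}.
$$

Therefore

$$
{\cal A}\ge\frac{2\left(m+\kappa\sqrt{m^2+D}\right)}{B+D},\qquad 0<D\le B .
$$

Put $C=m+\min(\kappa\bar\mu,m)$. The function $2B\left(m+\kappa\sqrt{m^2+D}\right)-C(B+D)$ is concave in $D$. It is non-negative at $D=0$ because $C\le2m$, and at $D=B$ because $C\le m+\kappa\bar\mu$. It is thus non-negative in between, so ${\cal A}\ge C/B$. This proves Eqn. (2).

The bound cannot be improved in general. To see this, neglect $y_b$ and $y_\tau$ and let $m\gg m_Z,m_t$. Suppose $m_{\tilde u_R}\ge1.9m$, and put

$$
I_*=\tfrac12\left(m_{\tilde u_R}^2-m^2\right)\ge1.3m^2 .
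$$

Choose $m_{H0}=0$ and, at the low scale, $M_1=M_2=-M_3=m$ and $m_{Q_1}^2=m^2+I_*$. The $D$, $L$ and $E$ soft masses can be taken large enough to satisfy condition 3 while keeping the hypercharge trace zero.

Start with $A_t(\Lambda)=0$. The equation

$$
16\pi^2\frac{dA_t}{d\ln Q}=12|y_t|^2A_t+\tfrac{32}{3}g_3^2M_3+6g_2^2M_2+\tfrac{26}{15}g_1^2M_1
$$

gives a gluino contribution to $A_t$ of size at most $\frac{16}{9}(1-r_3)m<m$. The other gauginos contribute with the opposite sign, and by at most $[3(r_2-1)+\frac{13}{99}(r_1-1)]m<m$. Hence $|A_t|\le m$ at all scales.

The bracket in the integrand of $I_t$ now equals $m_{Q_1}^2+m_{U_1}^2+K+|A_t|^2-6I_t$. Its first three terms grow as $Q$ is lowered, so

$$
6I_t\le m_{Q_1}^2+m_{U_1}^2+K+m^2=3I_*+3.77m^2<6I_* .
$$

The integral $I_t$ is a quadratic polynomial in $A_t(\Lambda)$ with positive leading coefficient, while $m_{Q_1}$ and $m_{U_1}$ do not depend on $A_t(\Lambda)$. Some value of $A_t(\Lambda)$ therefore gives $I_t=I_*$. At that value both stops have mass $m$, and Eqn. (15) is saturated with $D=B$.

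Raising the wino, gluino and stop masses by an arbitrarily small fraction leaves a bino LSP. Its amplitude approaches

$$
{\cal A}=\frac{m\pm\kappa\bar\mu}{B}\qquad\text{for }\mu=\pm\bar\mu .
\tag{19}
$$

The upper sign attains Eqn. (2) whenever $\kappa\bar\mu\le m$.

I now assume that neutralinos make up the local dark matter. For heavy particles the LZ limit [13] and the neutrino fog for discovery [14] are, in the parametrization of [8],

$$
\sigma_{\rm LZ}=3\times10^{-47}\,{\rm cm}^2\,\frac{m}{\rm TeV},\qquad
\sigma_{\rm fog}=5\times10^{-48}\,{\rm cm}^2\,\frac{m}{\rm TeV}.
$$

In TeV units they correspond to ${\cal A}=a$, with $a=0.5\sqrt m$ and $a=0.204\sqrt m$ respectively. By Eqn. (2), a null result requires $B\ge m/a$, even when the positive $\kappa$ term is dropped.

For $\tan\beta\ge10$, the conditions $m_{H0}^2\ge0$ and $m_{\tilde t_1}\ge m$ turn Eqn. (1) into

$$
m_{\tilde u_R}^2\ge2.168\,m^2+0.66\,B-0.038\qquad(\text{TeV units}).
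\tag{20}
$$

Table 1 lists the resulting limits. Its second column uses only $B>0$.

| $m$ | RG relation alone | LZ | Null result at the fog |
|---|---|---|---|
| 0.6 | 0.86 | 1.33 | 1.80 |
| 1.0 | 1.46 | 1.86 | 2.32 |
| 1.5 | 2.20 | 2.54 | 2.97 |
| 2.0 | 2.94 | 3.24 | 3.63 |

*Table 1. Lower limits on $m_{\tilde u_R}$ for $M_1,M_2,\mu>0$ and $\tan\beta\ge10$. All masses are in TeV.*

The last column can also be read as a guarantee. If a collider finds the squark below that mass, the cross section lies above the fog.

For comparison, ATLAS excludes eight degenerate squarks below 1.85 TeV when the neutralino is massless and the gluino is decoupled [15]. That limit weakens as $m$ grows, but a gluino of comparable mass strengthens it [15,16]. For $m\lesssim1$ TeV a recast of a specific spectrum may well exceed Table 1, and I have not performed one. The gain is at larger $m$. From $m=1.5$ TeV upwards the LZ column exceeds 2.5 TeV for a single squark, for any gluino mass and any decay pattern.

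Two special cases connect the result to mSUGRA.

**Thermal higgsino.** Most of the surviving mSUGRA parameter space has a higgsino LSP near 1.1 TeV [4]. Take $m=1.1$ TeV, $\mu\le1.01m$ and $\tan\beta\ge10$, and allow any positive $M_1,M_2$. Eqn. (11) and the LZ limit give $1/G\ge4.07$ TeV. The inequality of harmonic and arithmetic means, followed by Cauchy–Schwarz, gives

$$
m+\frac1G\le s_W^2M_1+c_W^2M_2\le\left(\frac{s_W^4}{k_1}+\frac{c_W^4}{k_2}\right)^{1/2}\sqrt K=1.14\sqrt K .
$$

Hence $K\ge20.5\ {\rm TeV}^2$, and Eqn. (14) requires $m_{\tilde u_R}>3.9$ TeV.

**Universal soft terms.** In mSUGRA $m_{H0}=m_0$ and $M_1\simeq0.21M_3$. The first generation RG equation gives

$$
m_{U_1}^2=m_0^2+\tfrac89(1-r_3^2)M_3^2+\tfrac{8}{99}(r_1^2-1)M_1^2\simeq m_0^2+0.72M_3^2 .
$$

Since $\Delta_R<0$, it follows that $m_{H0}^2\ge m_{\tilde u_R}^2-0.72M_3^2$. Eqns. (2) and (17) then give a floor that depends only on collider masses.

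For example, take $m_{\tilde u_R}=M_3=2.5$ TeV, $m=0.52$ TeV and $m_{\tilde t_1}\ge1.25$ TeV. Then $B\le4.94\ {\rm TeV}^2$ and $\kappa\ge0.084$, so

$$
\sigma\gtrsim2.5\times10^{-48}\,{\rm cm}^2
$$

for $\mu>0$, every $A_0$ and every $\tan\beta\ge10$. This is about the level of the fog.

The bounds are exact only within the leading order defined in the Introduction. They omit squark exchange, which has heavy propagators in place of $1/m_h^2$. They also omit loop amplitudes, which matter for a wino-like LSP [17]. Two-loop running becomes important if other sfermions are much heavier than $\tilde u_R$. I have not bounded these corrections.

The mass limits respond only weakly to errors in the rate. Halving the local density lowers the LZ entry at $m=1$ TeV from 1.86 to 1.75 TeV.

## 5 Inclusion of CP violating phases

Phases can suppress the cross section strongly [18], and the bino and wino contributions can cancel each other. Martin [8] observed, for a higgsino LSP at lowest order in $m_Z$, that tuning this cancellation makes a different neutralino the lightest. The following argument uses the LSP condition exactly, for all compositions and phases.

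Assume $m>\kappa\bar\mu$. Since $\kappa\ge s$ and $|\mu|\le\bar\mu$, both $\nu_\pm=m\pm s|\mu|$ are positive.

Regard ${\rm Re}(n^TMn)-m|n|^2$ as a real quadratic form in an arbitrary $n\in\mathbb C^4$. Its eigenvalues are $\pm m_i-m$, where $m_i\ge m$ are the neutralino masses. Exactly four of them are negative. The higgsino block has eigenvalues $\pm|\mu|-m$, each twice, and accounts for two. Its Schur complement is $q-P(z)$, where

$$
q=\sum_a\left[{\rm Re}(M_an_a^2)-m|n_a|^2\right],\qquad
P(z)=\frac{m_Z^2}{D}\left[m|z|^2+s\,{\rm Re}(\mu^*z^2)\right].
$$

Thus $q-P$ has exactly two negative eigenvalues. The form $P$ is positive definite in $z$ because $\nu_->0$.

This forces $D_a>0$. Suppose instead that $|M_1|\le m$. Consider the three-dimensional real space spanned by the $n_1$ plane and the direction of $n_2$ with eigenvalue $-|M_2|-m$. On it $q\le0$, and equality requires $n_2=0$, in which case $P>0$ for $n_1\ne0$. So $q-P$ would be negative definite on three dimensions, a contradiction. The same argument applies to $M_2$. Eqn. (16) is therefore available.

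Next write

$$
-P(z)=\min_{w\in\mathbb C}\left[2m_Z{\rm Re}(zw)+\hat P(w)\right],\qquad
\hat P(w)=\frac{D}{\nu_+\nu_-}\left[m|w|^2-s\,{\rm Re}(\mu w^2)\right].
$$

The form $\hat P$ is positive definite. Hence $q+2m_Z{\rm Re}(zw)+\hat P(w)$, as a form in $(n_1,n_2,w)$, also has exactly two negative eigenvalues. The block $q$ accounts for both, so its Schur complement is positive semidefinite:

$$
m_Z^2\sum_a\frac{e_a^2}{D_a}\left[m|w|^2+{\rm Re}(M_a^*w^2)\right]\le\hat P(w)\qquad\text{for all }w .
\tag{21}
$$

Return now to the LSP vector. Eqn. (5) is solved by $D_an_a=-m_Ze_a(M_a^*\eta+m\eta^*)$. With Eqn. (6), both sides of Eqn. (21) equal $E$ at $w=\eta$. Squaring the solution gives

$$
D_1|n_1|^2+D_2|n_2|^2=m_Z^2|\eta|^2+2mE .
\tag{22}
$$

Three consequences of Eqn. (21) are needed. Adding its values at $w=1$ and $w=i$ gives

$$
D\ge m_Z^2\Gamma\nu_+\nu_- .
\tag{23}
$$

Since $\hat P(w)\ge D|w|^2/\nu_+$, it follows that

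$$
E\ge m_Z^2\Gamma\nu_-|\eta|^2 .
\tag{24}
$$

For the third, let $a$ label the gaugino with the smaller $|M_a|$ and $b$ the other. Choose a unit $w$ with $M_a^*w^2=|M_a|$, and use $\hat P(w)\le D/\nu_-$:

$$
\frac{e_a^2}{|M_a|-m}\le\frac{D}{m_Z^2\nu_-}+\frac{e_b^2}{|M_b|+m}.
\tag{25}
$$

These inequalities control the normalization of $n$. In Eqn. (22), use $1/D_a\le\Gamma/s_W^2$ with Eqn. (24) for the first term. For the second, use $2m/D_a\le1/(|M_a|-m)$ with Eqn. (25) and $|M_b|+m\ge2\nu_-$. The result is

$$
|n_1|^2+|n_2|^2\le\frac{m_Z^2|\eta|^2+2mE}{D_a}
\le\frac{E}{s_W^2\nu_-}\left(1+\frac{D}{m_Z^2}+\frac{c_W^2}{2}\right).
$$

Eqns. (7) and (23), with $\nu_+\ge m$, give

$$
|n_3|^2+|n_4|^2\le\frac{E}{\nu_-}\left(1+\frac{2}{m_Z^2\Gamma}\right).
$$

The two norms add to one, and $1+s_W^2+c_W^2/2<2$. With Eqn. (16),

$$
E\ge\frac{s_W^2m_Z^2\,\nu_-}{D+2s_W^2/\Gamma+2m_Z^2}\ge\frac{s_W^2m_Z^2\,\nu_-}{B}.
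\tag{26}
$$

Finally, let $x=\cos\arg(\mu^*z^2)$. Eqns. (7) and (10) give

$$
{\cal A}=\frac{E}{s_W^2m_Z^2}\,\frac{m+\kappa|\mu|x}{m+s|\mu|x}.
$$

The last factor is non-decreasing in $x$ because $\kappa\ge s$. Its minimum, at $x=-1$, is $(m-\kappa|\mu|)/\nu_-$. Eqn. (26) and $|\mu|\le\bar\mu$ now prove Eqn. (3).

The lower sign in Eqn. (19) attains this bound. For $m_{\tilde u_R}\ge1.9m$ and asymptotically heavy spectra, complex phases therefore cannot push the cross section below the minimum reached with real negative $\mu$. The restriction $m>\kappa\bar\mu$ is needed, since otherwise Eqn. (15) admits the bino blind spot at $\mu=-m/\kappa$ [6,7].

A null result ${\cal A}\le a$ now requires

$$
\bar\mu\ge\frac{\sqrt{\kappa^2+4am(1+am)}-\kappa}{2a}.
$$

This also holds when $m\le\kappa\bar\mu$, because the right side is below $m/\kappa$. Inserting $\kappa=0.28$ from Eqn. (18) and $B=\bar\mu^2-m^2$ in Eqn. (20) gives Table 2.

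| $m$ | LZ | Null result at the fog |
|---|---|---|
| 0.6 | 1.12 | 1.30 |
| 1.0 | 1.70 | 1.92 |
| 1.5 | 2.42 | 2.66 |
| 2.0 | 3.14 | 3.37 |

*Table 2. Lower limits on $m_{\tilde u_R}$ for arbitrary phases, $10\le\tan\beta\le60$ and the heavy Higgs masses of Section 3.2. All masses are in TeV.*

## 6 Conclusion

In supergravity models with generation independent sfermion masses and a common non-tachyonic Higgs soft mass, the splitting between the right-handed up squark and the lighter stop limits the higgsino, bino and wino masses together. The requirement that the dark matter particle be the lightest neutralino converts this limit into a minimum scattering cross section.

Eqns. (2) and (3) replace a comparison on selected parameter planes by inequalities valid for all gaugino masses and trilinear couplings, the second also for all phases. Both are asymptotically optimal over the ranges stated, so within the leading order a more complete scan could not raise them there.

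The floor is highest when the neutralino is heavy and close in mass to the squark, which is where missing energy searches are weakest. For $10\le\tan\beta\le60$ and heavy Higgs masses allowed by the LHC, LZ requires the right-handed up squark to be heavier than 2.4 TeV if the dark matter is a 1.5 TeV neutralino, whatever the phases. For a 1.1 TeV higgsino with positive mass parameters the limit is 3.9 TeV. When the neutralino is much lighter than the squark and $\mu$ may be negative, Higgs exchange can vanish and gives no such guarantee.
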